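\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\title{Kato's Inequality for Magnetic Relativistic Schr\"odinger Operators on Locally Integrable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $L^2_{\loc}$ vector potential. We prove Kato's inequality for $\sqrt{(-i\nabla-A)^2+m^2}$, and for every other Bernstein function of $(-i\nabla-A)^2$, on all locally integrable functions $u$ for which its two sides are defined by absolutely convergent integrals. The image of $u$ may be a measure. The inequality becomes false if principal values are allowed. As a consequence, $C_0^\infty$ is a core for any of these operators as soon as it lies in the domain.
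\end{abstract}

\section{Introduction}

Let $A\in L^2_{\loc}(\R^d;\R^d)$, and let $S_A=(-i\nabla-A)^2$ be the selfadjoint operator in $L^2(\R^d)$ associated with the form $\|(\nabla-iA)\phi\|_2^2$. By \cite{Si79}, $C_0^\infty=C_0^\infty(\R^d)$ is a form core and
\begin{equation}\label{dia}
|e^{-tS_A}g|\le e^{t\Delta}|g|,\qquad g\in L^2,\ t>0.
\end{equation}
The magnetic relativistic Schr\"odinger operator of mass $m\ge0$ is $H_{A,m}=\sqrt{S_A+m^2}$. Hiroshima, Ichinose and L\H{o}rinczi \cite[Theorem 1.1]{HILo17} proved the distributional inequality
\begin{equation}\label{HIL}
\re[(\sgn u)H_{A,m}u]\ge H_{0,m}|u|
\end{equation}
for $u\in L^2$ with $H_{A,m}u\in L^1_{\loc}$. Here $\sgn u=\bar u/|u|$ where $u\ne0$, and $\sgn u=0$ elsewhere. As they point out, Kato's inequality for $S_A$ \cite{K72} asks only for $u\in L^1_{\loc}$. Kato, on the other hand, takes $A\in C^1$.

We show that \eqref{HIL} needs no hypothesis on $u$ beyond the convergence of the integrals which define it. The same is true for $\Psi(S_A)$, where $\Psi$ is any Bernstein function:
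\begin{equation}\label{bern}
\Psi(\tau)=c+b\tau+\int_{(0,\infty)}(1-e^{-t\tau})\,\sigma(dt),
\end{equation}
with $b,c\ge0$ and a positive measure $\sigma$ such that $\int(1\wedge t)\,\sigma(dt)<\infty$. This class of operators contains $(H_{A,m})^\alpha$ for $0<\alpha\le2$.

For $\phi\in C_0^\infty$, the quadratic form of $\Psi(S_A)$ defines $\Psi(S_A)\phi$ as a distribution. We call $u\in L^1_{\loc}(\R^d)$ \emph{admissible} if, for every $\phi\in C_0^\infty$, this distribution is a locally integrable function and
\begin{equation}\label{adm}
u\,\Psi(S_A)\phi\in L^1(\R^d),\qquad u\,\Psi(-\Delta)\phi\in L^1(\R^d).
\end{equation}
For admissible $u$ and a complex Radon measure $\mu$ on an open set $\Omega$, the equation $\Psi(S_A)u=\mu$ in $\Omega$ means that $\int\bar u\,\Psi(S_A)\phi\,dx=\int\phi\,d\bar\mu$ for all $\phi\in C_0^\infty(\Omega)$. The distribution $\Psi(-\Delta)|u|$ is $\phi\mapsto\int|u|\,\Psi(-\Delta)\phi\,dx$.

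\begin{thm}[Kato's inequality]\label{main}
Let $A\in L^2_{\loc}(\R^d;\R^d)$, let $\Psi$ be a Bernstein function, and let $u$ be admissible. If $\Psi(S_A)u\in L^1_{\loc}(\R^d)$, then
\begin{equation}\label{kato}
\re[(\sgn u)\Psi(S_A)u]\ge\Psi(-\Delta)|u|\qquad\text{in }\mathcal D'(\R^d).
\end{equation}
More generally, if $\Psi(S_A)u$ is a Radon measure in an open set $\Omega$, with Lebesgue decomposition $f\,dx+\mu_s$, then
\begin{equation}\label{katomu}
\re[(\sgn u)f]+|\mu_s|\ge\Psi(-\Delta)|u|\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{thm}

Since $H_{A,m}\phi\in L^2$, every $u\in L^2$ is admissible for $H_{A,m}$. Thus Theorem \ref{main} contains the result of \cite{HILo17}, and likewise its extension to $0<\alpha<1$ noted there. The next theorem gives larger explicit classes. Put
\[
\omega_m(x)=(1+|x|)^{-d-1}(1+m|x|)^{d/2}e^{-m|x|}.
\]
For $u\in L^1_{\loc}$, the second condition in \eqref{adm} holds for $H_{0,m}$ exactly when $\omega_mu\in L^1$.

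\begin{thm}\label{rel}
Let $m\ge0$ and $\omega_mu\in L^1(\R^d)$. Assume either that
\begin{itemize}
\item[\rm(i)] $A\in L^q_{\loc}$ and $u\in L^p_{\loc}$, where $2\le q<\infty$ and $1/p+1/q=1$; or that
\item[\rm(ii)] $A$ and $\dv A$ are locally bounded, for instance $A\in C^1$.
\end{itemize}
Then $u$ is admissible for $H_{A,m}$. In particular, \eqref{HIL} holds if $H_{A,m}u\in L^1_{\loc}$.
\end{thm}

Case (ii) is the relativistic inequality under Kato's own local hypotheses. His argument for essential selfadjointness now gives the following.

\begin{thm}\label{core}
Let $A\in L^2_{\loc}(\R^d;\R^d)$, let $\Psi$ be a Bernstein function, and let $1\le p<\infty$ and $0\le V\in L^p_{\loc}$. If $\Psi(S_A)$ maps $C_0^\infty$ into $L^p$, then $(\Psi(S_A)+V+1)C_0^\infty$ is dense in $L^p$. In particular, for $0\le V\in L^2_{\loc}$, the operator $\Psi(S_A)+V$ is essentially selfadjoint on $C_0^\infty$ whenever $C_0^\infty$ lies in the domain of $\Psi(S_A)$.
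\end{thm}

Admissibility cannot be relaxed to convergence in the sense of principal values, even if the integrand belongs to weak $L^1$.

\begin{thm}\label{sharp}
Let $d\ge3$ and $m\ge0$. There are $A\in L^2_{\loc}(\R^d;\R^d)$ and $u$ with $\omega_mu\in L^1$ such that, for every $\phi\in C_0^\infty$,
\[
|u\,H_{A,m}\phi|\le C_\phi|x|^{-d},\qquad \lim_{\varepsilon\downarrow0}\int_{|x|>\varepsilon}\bar u\,H_{A,m}\phi\,dx=0,
\]
whereas $H_{0,m}|u|$ is the Dirac measure $\delta_0$.
\end{thm}

The proofs in \cite{K72,HILo17} mollify $u$. Under \eqref{adm} alone the mollifications of $u$ need not converge against the singular coefficients, so we work with the test functions instead. We write $\Psi(S_A)=\Psi(-\Delta)+B+W$, where $W$ is a multiplication operator and $B$ is a drift whose square is bounded by a multiple of $|W|$. The test functions are solutions of a resolvent equation in which $B$ and $W$ are switched off where $|W|$ is large. The main step, Lemma \ref{key}, shows that $|u|$ can be integrated locally, with a uniform bound, against all densities whose potential is at most one. The squared gradient of each test function has a bounded potential, and this controls the truncation error.

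For the local operator $S_A$, admissibility means that $\dv A$, $u$, $|A|^2u$ and $(\dv A)u$ are locally integrable. A distributional Kato inequality for $S_A$ was recently obtained in \cite{ALLOR26} for $A\in L^q_{\loc}$ and $\dv A\in L^s_{\loc}$ with $q>2$, $s>1$. Theorem \ref{main} allows $q=2$, $s=1$. Without a magnetic field, measure data for the Laplacian are treated in \cite{BrP04}, and nonlocal operators on domains in, for example, \cite{HuN22,BiW26}. The case $p=2$ of Theorem \ref{core} is due to Leinfelder and Simader \cite{LS81} for $S_A$ (cf.\ \cite{LiM97} for the $L^p$ theory), and to \cite{HILo17} for $H_{A,m}$. For general $\Psi$ and $V=0$ it is in \cite{HILo12} under the assumptions $A\in L^4_{\loc}$, $\dv A\in L^2_{\loc}$.

Several ideas in the proof have earlier sources. The link between domination of semigroups and Kato's inequality goes back to \cite{Si77,HeScU77}. Lemma \ref{landau} uses the reverse Poincar\'e inequality of Bakry--\'Emery theory \cite{BGL14}. The passage from a potential to its squared gradient is familiar from the work of Maz'ya and Verbitsky \cite{MV95}. Square integrability of a drift against the solution is the hypothesis used by Bogachev and R\"ockner \cite{BoR95} for invariant measures.

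Section 2 contains the lemmas, and Section 3 the proofs of the theorems. Section 4 comments on sharpness and on the other two quantizations of the relativistic symbol.

\section{Technical Lemmas}

Inner products are conjugate-linear in the first argument. We write $C_b^\infty$ for the smooth functions which are bounded together with all derivatives, and $z^\delta$ for the convolution of $z$ with a standard nonnegative mollifier of radius $\delta$. Relations between measurable functions hold almost everywhere.

\subsection{The operator without vector potential}

Fix $b\ge0$ and an even function $n\ge0$ with $\int(1\wedge|y|^2)n(y)\,dy<\infty$. For $z\in C_b^\infty$ put
\begin{equation}\label{L0}
L_0z(x)=-b\Delta z(x)-\frac12\int[z(x+y)+z(x-y)-2z(x)]\,n(y)\,dy .
\end{equation}
Then $-L_0$ generates a L\'evy semigroup $P_t$. Let $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$ and $G=G_1$. Both $P_t$ and $\lambda G_\lambda$ are convolutions with symmetric probability measures. In particular they preserve bounded a.e.\ convergence.

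Since $L_0$ maps $C_0^\infty$ into $L^1\cap L^\infty$, the distribution $L_0z$ is defined for $z\in L^\infty$, and $L_0z^\delta=(L_0z)^\delta$. Our test functions will belong to
\[
X=\{z\in L^\infty:\ L_0z\in L^\infty\}.
\]
The map $\lambda+L_0:X\to L^\infty$ is bijective, with inverse $G_\lambda$.

Let $\mathfrak h=\C^d\oplus L^2(\frac12n(y)dy)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and put
\[
Dz(x)=\big(\sqrt b\,\nabla z(x),\ z(x+\cdot)-z(x)\big).
\]
Terms with $\nabla z$ are omitted when $b=0$. For $z_1,z_2\in C_b^\infty$, direct computation gives
\begin{equation}\label{prod}
L_0(\bar z_1z_2)=\bar z_1L_0z_2+z_2L_0\bar z_1-2\langle Dz_1,Dz_2\rangle .
\end{equation}

\begin{lemma}\label{landau}
If $z\in X$, then $Dz\in L^\infty(\R^d;\mathfrak h)$ and
\begin{equation}\label{lan}
\|Dz\|_\infty^2\le4\|z\|_\infty\|L_0z\|_\infty .
\end{equation}
As $\delta\downarrow0$, the functions $z^\delta$, $Dz^\delta$, $L_0z^\delta$ converge boundedly and a.e.\ to $z$, $Dz$, $L_0z$.
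\end{lemma}

\begin{proof}
First let $z\in C_b^\infty$. Since $D$ commutes with translations, \eqref{prod} and Jensen's inequality give
\[
\frac d{ds}P_s|P_{t-s}z|^2=2P_s|DP_{t-s}z|^2\ge2|DP_tz|^2,\qquad 0<s<t.
\]
Hence $\|DP_tz\|_\infty\le(2t)^{-1/2}\|z\|_\infty$. From $z=P_tz+\int_0^tP_sL_0z\,ds$ we get
\[
\|Dz\|_\infty\le(2t)^{-1/2}\|z\|_\infty+(2t)^{1/2}\|L_0z\|_\infty ,
\]
and \eqref{lan} follows by minimizing over $t$.

For $z\in X$ apply this to $z^\delta$. If $b>0$, it shows that $z$ is Lipschitz, so that $\nabla z^\delta\to\nabla z$ a.e. Fatou's lemma in $y$ then gives \eqref{lan}. Finally $Dz^\delta=(Dz)^\delta$, so the last assertion is Lebesgue's differentiation theorem for scalar and $\mathfrak h$-valued functions.
\end{proof}

\subsection{Dominated operators and a potential estimate}

Let $A:\R^d\to\R^d$ and $\kappa:\R^d\times\R^d\to\C$ be measurable, and let $W\in L^1_{\loc}(\R^d;\C)$. Assume that
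\begin{equation}\label{dom}
|\kappa|\le1,\qquad \re W(x)\ge b|A(x)|^2+\int(1-\re\kappa(x,y))\,n(y)\,dy .
\end{equation}
We call $L=L_0+B+W$ the \emph{dominated operator} with coefficients $(A,\kappa,W)$, where
\begin{equation}\label{B}
Bz(x)=2ibA(x)\cdot\nabla z(x)+\int(1-\kappa(x,y))[z(x+y)-z(x)]\,n(y)\,dy .
\end{equation}
The coefficients $(0,1,0)$ give $L_0$. Put
\[
D_Lz(x)=\big(\sqrt b\,(\nabla-iA)z(x),\ \kappa(x,\cdot)z(x+\cdot)-z(x)\big).
\]
Since $|1-\kappa|^2\le2(1-\re\kappa)$, we have, for $z\in X$,
\begin{equation}\label{CS}
|Bz|\le2|W|^{1/2}|Dz|,\qquad |D_Lz-Dz|\le|W|^{1/2}\|z\|_\infty .
\end{equation}
Lemma \ref{landau} and dominated convergence in $y$ therefore yield
\begin{equation}\label{conv}
Lz^\delta\to Lz,\quad D_Lz^\delta\to D_Lz\quad\text{a.e.},\qquad |Lz^\delta|+|D_Lz^\delta|^2\le C_z(1+|W|).
\end{equation}

\begin{lemma}\label{calc}
Let $L$ be a dominated operator and $z\in X$.

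{\rm(i)} If $\eta\in C_b^\infty$ is real, then $\eta z\in X$ and
\begin{gather}
[L,\eta]z=zL_0\eta-2\langle D\eta,D_Lz\rangle,\label{comm}\\
|[L,\eta^2]z|\le C_\eta\big(\|z\|_\infty+|\eta|\,|D_Lz|\big).\label{comm2}
\end{gather}

{\rm(ii)} If $W$ is bounded, then $\lambda+L:X\to L^\infty$ is bijective for every $\lambda>0$, and
\begin{gather}
|z|\le G_\lambda|(\lambda+L)z|,\label{res}\\
G|D_Lz|^2\le\|z\|_\infty\,G|(1+L)z|.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
(i) Apply \eqref{prod} to $\eta$ and $z^\delta$ and let $\delta\downarrow0$. This gives $\eta z\in X$ and \eqref{comm} for $L_0$. By \eqref{B}, $[B,\eta]z=-2\langle D\eta,D_Lz-Dz\rangle$, which proves \eqref{comm}. Next,
\[
D(\eta^2)(x)=2\eta(x)D\eta(x)+\big(0,\ [\eta(x+\cdot)-\eta(x)]^2\big),
\]
and the second component of $D_Lz(x)$ is a function bounded by $2\|z\|_\infty$. So
\[
|\langle D(\eta^2),D_Lz\rangle|\le2|\eta||D\eta||D_Lz|+2|D\eta|^2\|z\|_\infty,
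\]
and \eqref{comm2} follows.

(ii) By \eqref{conv} it suffices to prove the two inequalities for $z\in C_b^\infty$. Put $Q=2\re(\bar zLz)-L_0|z|^2$. By \eqref{prod}, \eqref{dom} and \eqref{B},
\begin{align*}
Q(x)\ge{}&2b|(\nabla-iA)z(x)|^2\\
&+\int\Big[|z(x+y)|^2+|z(x)|^2-2\re\big(\overline{z(x)}\kappa(x,y)z(x+y)\big)\Big]n(y)\,dy .
\end{align*}
The bracket is at least $|\kappa(x,y)z(x+y)-z(x)|^2$. Thus $Q\ge2|D_Lz|^2$, and
\[
(1+L_0)|z|^2+2|D_Lz|^2\le2\re\big(\bar z(1+L)z\big).
\]
Applying $G$ proves \eqref{energy}.

Let $z_\varepsilon=(|z|^2+\varepsilon^2)^{1/2}$. The bracket is also at least $(|z(x+y)|-|z(x)|)^2$, and hence at least $(z_\varepsilon(x+y)-z_\varepsilon(x))^2$. Moreover $z_\varepsilon\nabla z_\varepsilon=\re(\bar z(\nabla-iA)z)$. So $Q\ge2|Dz_\varepsilon|^2$, and \eqref{prod} gives
\[
2z_\varepsilon L_0z_\varepsilon=L_0|z|^2+2|Dz_\varepsilon|^2\le2\re(\bar zLz).
\]
Therefore $(\lambda+L_0)z_\varepsilon\le|(\lambda+L)z|+\lambda\varepsilon$. Apply $G_\lambda$ and let $\varepsilon\downarrow0$ to get \eqref{res}.

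By \eqref{lan} and \eqref{CS}, the norm of $(B+W)G_\Lambda$ on $L^\infty$ is $O(\Lambda^{-1/2})$ as $\Lambda\to\infty$. Hence $\Lambda+L$ is bijective for large $\Lambda$, and its inverse has norm at most $1/\Lambda$ on $L^\infty$ by \eqref{res}. For $0<\lambda<\Lambda$, the operator $(\lambda+L)(\Lambda+L)^{-1}=1-(\Lambda-\lambda)(\Lambda+L)^{-1}$ is invertible by a Neumann series.
\end{proof}

The next lemma takes the place of regularity theory for $u$. For $v\in L^1$ and an $\mathfrak h$-valued function $F$, write
\[
\|F\|_v=\Big(\int|v|\,|F|^2dx\Big)^{1/2}.
\]

\begin{lemma}\label{key}
Let $v\in L^1(\R^d)$ and $a\ge0$. Suppose that
\begin{equation}\label{keyhyp}
\Big|\int\bar v\,(1+L_0)z\,dx\Big|\le a\big(\|z\|_\infty+\|Dz\|_v\big)\qquad\text{for all }z\in C_b^\infty .
\end{equation}
Then, for every $\rho\in L^\infty$ with $\rho\ge0$,
\[
\int|v|\rho\,dx\le(2a+8a^2)\,\|G\rho\|_\infty .
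\]
\end{lemma}

\begin{proof}
By Lemma \ref{landau}, \eqref{keyhyp} extends to $z\in X$. For $M\ge1$ let
\[
\mathcal R_M=\{\rho:\ 0\le\rho\le M,\ G\rho\le1\},\qquad N_M=\sup_{\rho\in\mathcal R_M}\int|v|\rho\,dx\le M\|v\|_1 .
\]
Given $\rho\in\mathcal R_M$, put $z=G(\rho\,\overline{\sgn v})$. Then $|z|\le1$ and $|L_0z|\le M+1\le2M$. By \eqref{lan}, $|Dz|^2\le8M$. By \eqref{energy} for $L_0$, $G|Dz|^2\le G\rho\le1$. Thus $|Dz|^2/8$ belongs to the same class $\mathcal R_M$, and \eqref{keyhyp} gives
\[
\int|v|\rho\,dx\le a+a\sqrt{8N_M}\le a+4a^2+\tfrac12N_M .
\]
Since $N_M$ is finite, $N_M\le2a+8a^2$. This holds for every $M$, and the lemma follows by homogeneity.
\end{proof}

\subsection{Bernstein functions of the magnetic Laplacian}

Let $\Psi$ be as in \eqref{bern}, and let $p_t$ be the kernel of $e^{t\Delta}$. Then $\Psi(-\Delta)=c+L_0$, with the same $b$ and with $n=\int p_t\,\sigma(dt)$. For $u\in L^1_{\loc}$ consider the conditions
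\begin{equation}\label{tail}
\int_{|y|>1}|u(\cdot+y)|\,n(y)\,dy\in L^1_{\loc},\qquad Wu\in L^1_{\loc}.
\end{equation}

\begin{lemma}\label{struct}
{\rm(i)} Let $A\in L^2_{\loc}(\R^d;\R^d)$, and suppose that $\Psi(S_A)$ maps $C_0^\infty$ into $L^1_{\loc}$. Then $\Psi(S_A)=c+L$ on $C_0^\infty$ for a dominated operator $L$.

{\rm(ii)} Let $L$ be any dominated operator and $u\in L^1_{\loc}$. Then $uL_0\phi$ and $uL\phi$ are integrable for all $\phi\in C_0^\infty$ if and only if \eqref{tail} holds. If $L$ maps $C_0^\infty$ into $L^q_{\loc}$, $1\le q\le\infty$, then $W\in L^q_{\loc}$.
\end{lemma}

\begin{proof}
(i) Let $I_0=(1,\infty)$ and $I_j=(2^{-j},2^{1-j}]$ for $j\ge1$. Put
\[
K_j=\int_{I_j}e^{-tS_A}\sigma(dt),\qquad n_j=\int_{I_j}p_t\,\sigma(dt)\in L^1\cap L^\infty .
\]
By \eqref{dia}, $|K_jg|\le n_j*|g|$. The Dunford--Pettis theorem therefore gives
\[
K_jg(x)=\int\kappa_j(x,y)g(x+y)n_j(y)\,dy,\qquad|\kappa_j|\le1 .
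\]
Put $\kappa=\sum_j\kappa_jn_j/n$ where $0<n<\infty$, and $\kappa=1$ elsewhere. For $\phi\in C_0^\infty$ we have $n_j*\phi-K_j\phi=W_j\phi+B_j\phi$, where
\[
W_j(x)=\int(1-\kappa_j)n_j\,dy,\qquad B_j\phi(x)=\int(1-\kappa_j)[\phi(x+y)-\phi(x)]n_j\,dy .
\]
By \eqref{bern} and the spectral theorem,
\begin{equation}\label{series}
\Psi(S_A)\phi-\Psi(-\Delta)\phi=2ibA\cdot\nabla\phi+b(|A|^2+i\dv A)\phi+\sum_j(W_j\phi+B_j\phi),
\end{equation}
and the series converges in $\mathcal D'$.

The functions $\gamma_J=\sum_{j\le J}\re W_j$ increase to $\gamma=\int(1-\re\kappa)n\,dy$. By the Schwarz inequality,
\[
\sum_{j\le J}\int|1-\kappa_j|\,|\phi(x+y)-\phi(x)|\,n_j\,dy\le2\gamma_J(x)^{1/2}|D\phi(x)| .
\]
Consequently
\[
\re\int\bar\phi\sum_{j\le J}(W_j\phi+B_j\phi)\,dx\ge\frac12\int\gamma_J|\phi|^2dx-2\int_{\supp\phi}|D\phi|^2dx .
\]
The left side converges as $J\to\infty$, so $\gamma\in L^1_{\loc}$. It follows that $\sum_jB_j\phi$ converges in $L^1_{\loc}$ to the integral in \eqref{B}. Then $\sum_jW_j\phi$ converges in $\mathcal D'$ for every $\phi$, and so does $\sum_jW_j$.

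The distribution $W=b(|A|^2+i\dv A)+\sum_jW_j$ has real part $b|A|^2+\gamma$, and \eqref{series} reads $\Psi(S_A)\phi=(c+L_0+B+W)\phi$. All terms other than $W\phi$ are locally integrable. Hence $W\in L^1_{\loc}$, and \eqref{dom} holds.

(ii) For $\phi\ge0$, the bounded function $\int_{|y|>1}\phi(\cdot+y)n(y)\,dy$ equals $-L_0\phi$ outside a compact set. By Fubini's theorem, integrability of all $uL_0\phi$ implies the first condition in \eqref{tail}. If $\phi=1$ on the $1$-neighbourhood of a compact set $K$, then $L\phi-W=L_0\phi+B\phi$ is bounded on $K$. This gives the second condition, and also the last assertion.

Conversely, $|L\phi|\le C_\phi(1+|W|)$ by \eqref{CS}, and $|L\phi|\le\int_{|y|>1}|\phi(\cdot+y)|n(y)\,dy$ outside a compact set. The same bounds hold for $L_0$ with $W=0$. So \eqref{tail} is sufficient.
\end{proof}

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{main}}

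The constant $c$ contributes $c|u|$ to both sides of \eqref{katomu}. By Lemma \ref{struct}, the theorem is thus a special case of the following.

\begin{prp}\label{general}
Let $L$ be a dominated operator, and let $u\in L^1_{\loc}(\R^d)$ satisfy \eqref{tail}. Let $\mu$ be a complex Radon measure on an open set $\Omega$, with Lebesgue decomposition $f\,dx+\mu_s$, such that $\int\bar u\,L\phi\,dx=\int\phi\,d\bar\mu$ for all $\phi\in C_0^\infty(\Omega)$. Then, for $0\le\psi\in C_0^\infty(\Omega)$,
\begin{equation}\label{goal}
\int|u|\,L_0\psi\,dx\le\int\psi\re[(\sgn u)f]\,dx+\int\psi\,d|\mu_s| .
\end{equation}
\end{prp}

\begin{proof}
Fix $\psi$. Choose $r\in(0,1]$ and $\eta,\zeta\in C_0^\infty(\Omega)$ with values in $[0,1]$ such that $\eta=1$ on $\supp\psi$ and $\zeta=1$ on the closed $r$-neighbourhood of $\supp\eta$.

\medskip
\emph{Step 1. Removal of the long jumps.}
Write $L=L'+L''$, where
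\[
L''\phi(x)=\int_{|y|>r}[\phi(x)-\kappa(x,y)\phi(x+y)]\,n(y)\,dy .
\]
Then $L'$ is a dominated operator for the density $n1_{\{|y|\le r\}}$. Its coefficients are $A$, $\kappa$ and $W-\int_{|y|>r}(1-\kappa)n\,dy$, and the last differs from $W$ by a bounded function. We have $\int\bar uL''\phi\,dx=\int\bar g\phi\,dx$ with
\[
g(x)=\int_{|y|>r}\big[u(x)-\overline{\kappa(x-y,y)}\,u(x-y)\big]n(y)\,dy ,
\]
and $g\in L^1_{\loc}$ by \eqref{tail}. Since $|\kappa|\le1$,
\[
\re[(\sgn u)g](x)\ge\int_{|y|>r}\big[|u(x)|-|u(x-y)|\big]n(y)\,dy .
\]
So \eqref{goal} for $L'$ and $\mu-g\,dx$ implies \eqref{goal} for $L$ and $\mu$. From now on we assume that $n(y)=0$ for $|y|>r$.

\medskip
\emph{Step 2. The potential estimate.}
Put $v=\zeta^2u$, so that $v$ and $Wv$ are integrable. For $z\in X$ let
\[
R(z)=\int\bar u\,[L,\zeta^2]z\,dx .
\]
The integrand vanishes outside a fixed compact set. By \eqref{comm2}, the Schwarz inequality and \eqref{CS},
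\begin{equation}\label{R}
|R(z)|\le C\big(\|z\|_\infty+\|D_Lz\|_v\big)\le C'\big(\|z\|_\infty+\|Dz\|_v\big).
\end{equation}
Both $\eta z$ and $L(\eta z)$ are supported in $\{\zeta=1\}$. Hence $R(\eta z)=0$, that is,
\begin{equation}\label{Reta}
R(z)=R((1-\eta)z).
\end{equation}
For $z\in C_b^\infty$ we may take $\phi=\zeta^2z$ in the equation, and obtain
\begin{equation}\label{eqv}
\int\bar v\,Lz\,dx=\int\zeta^2z\,d\bar\mu-R(z).
\end{equation}
Also $\int|v||Bz|\,dx\le2\|Wv\|_1^{1/2}\|Dz\|_v$ by \eqref{CS}. Since $1+L_0=L+1-B-W$, it follows from \eqref{R} and \eqref{eqv} that $v$ satisfies \eqref{keyhyp}. Lemma \ref{key} gives
\begin{equation}\label{pot}
\int|v|\rho\,dx\le C\|G\rho\|_\infty,\qquad0\le\rho\in L^\infty .
\end{equation}

\medskip
\emph{Step 3. The test functions.}
Let $\lambda\ge1$. Constants below do not depend on $\lambda$. Choose $k=k(\lambda)$ so large that the set $E_\lambda=\{|W|>k\}$ satisfies
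\begin{equation}\label{small}
\int_{E_\lambda}|Wv|\,dx\le\lambda^{-2}.
\end{equation}
Replace the coefficients of $L$ by $(0,1,0)$ at all $x\in E_\lambda$. This gives a dominated operator $L_\lambda$ whose coefficient $W_\lambda$ satisfies $|W_\lambda|\le|W|\wedge k$. Write $D_\lambda=D_{L_\lambda}$. By \eqref{CS} and \eqref{pot},
\begin{equation}\label{grad}
\|Dz\|_v\le C\big(\|z\|_\infty+\|G|D_\lambda z|^2\|_\infty^{1/2}\big),\qquad z\in X .
\end{equation}

Put $w=\psi\,\overline{\sgn u}$. By Lemma \ref{calc}(ii) there is $z_\lambda\in X$ such that
\begin{equation}\label{z}
(\lambda+L_\lambda)z_\lambda=\lambda w,\qquad|z_\lambda|\le\lambda G_\lambda\psi=\psi-G_\lambda L_0\psi\le\psi+C/\lambda .
\end{equation}
In particular $|(1+L_\lambda)z_\lambda|\le C\lambda$. From \eqref{energy} and \eqref{grad} we get
\begin{equation}\label{zen}
G|D_\lambda z_\lambda|^2\le C\lambda,\qquad\|Dz_\lambda\|_v\le C\lambda^{1/2}.
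\end{equation}
We need three further properties of $z_\lambda$.

First, $L-L_\lambda=1_{E_\lambda}(B+W)$. So \eqref{CS}, \eqref{small} and \eqref{zen} give
\begin{equation}\label{err1}
\int|v|\,|(L-L_\lambda)z_\lambda|\,dx\le C\lambda^{-2}+2\lambda^{-1}\|Dz_\lambda\|_v\le C\lambda^{-1/2}.
\end{equation}

Second, let $h=(1-\eta)z_\lambda$. Since $(1-\eta)\psi=0$, we have $|h|\le C/\lambda$. By \eqref{comm},
\[
L_\lambda h=-\lambda h-z_\lambda L_0\eta+2\langle D\eta,D_\lambda z_\lambda\rangle .
\]
Thus $|(1+L_\lambda)h|\le C(1+|D_\lambda z_\lambda|)$. Jensen's inequality and \eqref{zen} give $G|(1+L_\lambda)h|\le C\lambda^{1/2}$, and then \eqref{energy} gives $G|D_\lambda h|^2\le C\lambda^{-1/2}$. By \eqref{Reta}, \eqref{R} and \eqref{grad},
\begin{equation}\label{err2}
|R(z_\lambda)|=|R(h)|\le C\lambda^{-1/4}.
\end{equation}

Third, we claim that
\begin{equation}\label{weak}
z_\lambda\to w\quad\text{in the weak$^*$ topology of }L^\infty\text{ as }\lambda\to\infty .
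\end{equation}
Indeed, for $0\le\chi\in C_0^\infty$, \eqref{zen} yields
\[
\int\chi|D_\lambda z_\lambda|^2dx=\int\big((1+L_0)\chi\big)\,G|D_\lambda z_\lambda|^2dx\le C_\chi\lambda .
\]
By \eqref{CS}, $|(L_\lambda-L_0)z_\lambda|\le C|W|+2|W|^{1/2}|D_\lambda z_\lambda|$. Since $W\in L^1_{\loc}$, we find for $\phi\in C_0^\infty$ that
\[
\lambda\Big|\int\phi\,(w-z_\lambda)\,dx\Big|=\Big|\int z_\lambda L_0\phi\,dx+\int\phi\,(L_\lambda-L_0)z_\lambda\,dx\Big|\le C_\phi\lambda^{1/2}.
\]
As the $z_\lambda$ are uniformly bounded, \eqref{weak} follows.

\medskip
\emph{Step 4. Passage to the limit.}
Apply \eqref{eqv} to $z_\lambda^\delta$. By \eqref{z}, the bound $|z_\lambda^\delta|\le\psi^\delta+C/\lambda$ holds at every point. Letting $\delta\downarrow0$ and using \eqref{conv} and \eqref{comm}, we obtain
\[
\re\int\bar v\,Lz_\lambda\,dx\le\re\int\zeta^2z_\lambda\bar f\,dx+\int\zeta^2(\psi+C/\lambda)\,d|\mu_s|+|R(z_\lambda)| .
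\]
By \eqref{err2} and \eqref{weak}, the right side tends to the right side of \eqref{goal} as $\lambda\to\infty$. By \eqref{err1}, we may replace $L$ by $L_\lambda$ on the left, up to an error tending to zero. Finally, \eqref{z} gives
\begin{align*}
\re\int\bar v\,L_\lambda z_\lambda\,dx&=\lambda\int\big(|v|\psi-\re(\bar vz_\lambda)\big)\,dx\\
&\ge\lambda\int|v|(\psi-\lambda G_\lambda\psi)\,dx=\int|v|\,\lambda G_\lambda L_0\psi\,dx .
\end{align*}
Here $\lambda G_\lambda L_0\psi\to L_0\psi$ uniformly, and $v=u$ on the support of $L_0\psi$. So the last integral tends to $\int|u|L_0\psi\,dx$. This proves \eqref{goal}, and with it Theorem \ref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{rel}}

For $\Psi(\tau)=\sqrt{\tau+m^2}$ we have $c=m$ and $b=0$. The density $n$ is a constant multiple of $|y|^{-d-1}$ if $m=0$, and of $|y|^{-(d+1)/2}K_{(d+1)/2}(m|y|)$ if $m>0$, with $K_\nu$ the modified Bessel function \cite[(3.2)]{I13}. So $n$ is comparable to $\omega_m$ on $\{|y|>1\}$. Bounded translations change $\omega_m$ by bounded factors. Hence, for $u\in L^1_{\loc}$, the first condition in \eqref{tail} is equivalent to $\omega_mu\in L^1$. By Lemma \ref{struct}, it remains to show that $H=H_{A,m}$ maps $C_0^\infty$ into $L^q$, with $q=\infty$ in case (ii).

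(i) We use the theorem of Duong, Ouhabaz and Yan \cite{DOY06}: if $A\in L^2_{\loc}$ and $0\le V\in L^1_{\loc}$, then the Riesz transform $(\nabla-iA)(S_A+V)^{-1/2}$ is bounded on $L^p$ for $1<p\le2$. Let $T$ be this transform for $V=m^2$. For $g\in L^2\cap L^p$ and $\phi\in C_0^\infty$,
\[
(g,H\phi)=(Tg,(\nabla-iA)\phi)+m^2(H^{-1}g,\phi).
\]
If $m=0$, the last term is absent, and the identity extends by continuity from the range of $H$. That range is dense, since \eqref{dia} shows that $S_A$ is injective. If $m>0$, then $H^{-1}$ is bounded on $L^p$ by \eqref{dia}. Since $(\nabla-iA)\phi\in L^q$, we get $|(g,H\phi)|\le C_\phi\|g\|_p$. Hence $H\phi\in L^q$.

(ii) Here $S_A\phi$ is bounded and compactly supported, so $\phi$ lies in the domain of $S_A$. By \eqref{dia},
\[
\|(1-e^{-tS_A})\phi\|_\infty\le\min\{2\|\phi\|_\infty,\ t\|S_A\phi\|_\infty\}.
\]
Now \eqref{bern} shows that $\Psi(S_A)\phi\in L^\infty$, in fact for every Bernstein function $\Psi$. \qed

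\subsection{Proof of Theorem \ref{core}}

Let $p'$ be the conjugate exponent, and let $u\in L^{p'}$ satisfy $\int\bar u\,(\Psi(S_A)+V+1)\phi\,dx=0$ for all $\phi\in C_0^\infty$. By H\"older's inequality, $u$ is admissible and $\Psi(S_A)u=-(V+1)u\in L^1_{\loc}$. Theorem \ref{main} gives $(1+L_0)|u|\le0$ in $\mathcal D'$. The function $h=|u|^\delta$ belongs to $C_b^\infty$ and satisfies $(1+L_0)h\le0$. So $h=G(1+L_0)h\le0$, and $u=0$. This proves the density. For $p=2$, a nonnegative symmetric operator $T$ is essentially selfadjoint if $T+1$ has dense range. \qed

\subsection{Proof of Theorem \ref{sharp}}

Let $a$ be a positive zero of the Bessel function $J_{d/2-1}$, and put $\theta(x)=ax_1/|x|$. Then $e^{-i\theta}$ has mean zero on the unit sphere. The field $A=\nabla\theta$ is $O(|x|^{-1})$, so it is in $L^2_{\loc}$. By gauge covariance \cite{L83}, $H_{A,m}=e^{i\theta}H_{0,m}e^{-i\theta}$.

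Let $\Phi$ be the convolution kernel of $H_{0,m}^{-1}$. It is radial, and $0<\Phi(x)\le C|x|^{1-d}$. Put $u=e^{i\theta}\Phi$. Then $\omega_mu\in L^1$ and $H_{0,m}|u|=\delta_0$. For $\phi\in C_0^\infty$ and $g=e^{-i\theta}\phi\in H^1(\R^d)$ we have
\[
\bar u\,H_{A,m}\phi=\Phi\,H_{0,m}g .
\]
The function $g$ is bounded and compactly supported, and $|\nabla^2g(x)|\le C|x|^{-2}$ for $x\ne0$. Also $n(y)\le C|y|^{-d-1}$. Splitting the integral \eqref{L0} at $|y|=|x|/2$ gives $|H_{0,m}g(x)|\le C/|x|$. This proves the pointwise bound.

Let $g_0(x)$ be the mean of $e^{-i\theta(\xi)}\phi(|x|\xi)$ over $|\xi|=1$, that is, the spherical mean of $g$. It is Lipschitz and compactly supported, and $g_0(0)=0$. The operator $H_{0,m}$ commutes with rotations, and $\Phi1_{\{|x|>\varepsilon\}}$ is radial and square integrable. Therefore
\[
\int_{|x|>\varepsilon}\Phi\,H_{0,m}g\,dx=\int_{|x|>\varepsilon}\Phi\,H_{0,m}g_0\,dx .
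\]
Fix $q\in(d,\infty)$. Since $g_0\in W^{1,2}\cap W^{1,q}$, we have $H_{0,m}g_0\in L^2\cap L^q$, while $\Phi\in L^2+L^{q'}$. So $\Phi*H_{0,m}g_0$ converges absolutely and is continuous, and it equals $g_0$ everywhere. Hence the last integral tends to $g_0(0)=0$ as $\varepsilon\downarrow0$. \qed

\section{Concluding Remarks}

$1^\circ$. The exponent $p$ in Theorem \ref{rel}(i) cannot be lowered. Let $1\le p<q'$ and $q<s<p'$. Choose a real, compactly supported $\theta$ with $A=\nabla\theta\in L^q\setminus L^s$. If all compactly supported $u\in L^p$ were admissible, Lemma \ref{struct} would give $W\in L^{p'}_{\loc}$, and hence $H_{A,m}\phi\in L^s$ for all $\phi\in C_0^\infty$. By gauge covariance and the $L^s$ boundedness of $\nabla H_{0,m}^{-1}$, we would have $\nabla(e^{-i\theta}\phi)\in L^s$. This contradicts $A\notin L^s$.

\medskip
$2^\circ$. The coefficient $1$ of $|\mu_s|$ in \eqref{katomu} is optimal, as $A=0$ and $u=\Phi$ show. For the Laplacian, Brezis and Ponce \cite{BrP04} give finer information by decomposing $\mu$ with respect to capacity. We have not proved a magnetic version of that refinement.

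\medskip
$3^\circ$. Proposition \ref{general} also covers the two pseudo-differential quantizations $H^{(1)}_{A,m}$ and $H^{(2)}_{A,m}$ of $\sqrt{(\xi-A(x))^2+m^2}$. For $H^{(1)}_{A,m}$ and $u\in L^2$, Kato's inequality is due to \cite{I89,ITs92}; see also \cite{I13}. With $n$ as in Section 3.2, these operators are given by
\begin{align*}
H^{(j)}_{A,m}\phi(x)=m\phi(x)-\int\big[&e^{-iy\cdot a_j(x,y)}\phi(x+y)-\phi(x)\\
&-1_{\{|y|<1\}}\,y\cdot(\nabla-iA(x))\phi(x)\big]n(y)\,dy,
\end{align*}
where $a_1(x,y)=A(x+y/2)$ and $a_2(x,y)=\int_0^1A(x+ty)\,dt$. Suppose that
\[
M_j(x)=|A(x)|+\int_{|y|<1}|y\cdot(a_j(x,y)-A(x))|\,n(y)\,dy
\]
is locally integrable. Then $H^{(j)}_{A,m}-m$ is a dominated operator, with
\[
\kappa=e^{-iy\cdot a_j},\qquad W(x)=\int\big[1-\kappa(x,y)-i1_{\{|y|<1\}}\,y\cdot A(x)\big]n(y)\,dy .
\]
Compare $\kappa$ with $e^{-iy\cdot A(x)}$ for $|y|<1$, and use $\int(1-\cos(y\cdot\xi))n(y)\,dy\le|\xi|$. This gives $|W|\le C+M_j$. So \eqref{kato} and \eqref{katomu} hold with $H^{(j)}_{A,m}$ and $H_{0,m}$ in place of $\Psi(S_A)$ and $\Psi(-\Delta)$, whenever $\omega_mu\in L^1$, $M_ju\in L^1_{\loc}$, and $H^{(j)}_{A,m}u$ is a locally integrable function or a Radon measure, respectively.

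\end{document}
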